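\documentclass[10pt,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A training-free network for exact X-ray photoelectron spectroscopy
quantification under adventitious carbon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a network with fixed weights that extracts the composition of a material from one X-ray photoelectron survey, recorded through an unknown layer of adventitious carbon. It needs no training set and puts no limit on the number of elements or on the shape and overlap of their lines. We assume explicit conditions on electron transport, some bulk emission at kinetic energies above C~1s, and a few short peak-free stretches at unknown positions. We prove that the layer thickness, the layer intensities and the spectrum of the clean material, including its own carbon and oxygen, are then recovered exactly, with an error at most linear in the noise. After a few refinement steps, the elements are identified with exponentially small error probability, and the composition attains the Cram\'er--Rao bound in the low-noise limit, which no trained network can surpass. All results are analytical; no tests on measured or simulated spectra are reported.
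\end{abstract}

\maketitle

\section{Introduction}

Neural networks trained on simulations have become a leading approach to the automated analysis of X-ray photoelectron spectroscopy (XPS) data. Drera, Kropf and Sangaletti \cite{Drera} trained a convolutional network on $10^5$ synthetic surveys, each describing two to five elements under up to 40~\AA{} of contamination. On about 500 measured spectra it was comparable to manual quantification. Later work has introduced a transformer trained on millions of simulated bulk spectra \cite{Simperl}, a network that is insensitive to energy shifts \cite{Saddiq}, and a network that predicts the inelastic background \cite{Valtiner}.

An XPS survey has two parts. Electrons that leave the solid without energy loss form the peaks, whose areas give the composition. The others form a background at lower kinetic energy (KE), which grows, relative to the peak, with the depth of the emitter. The background can therefore distinguish the carbon of a carbide from the carbon lying on top of it.

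However, the accuracy of the networks above is known from test scores. To our knowledge none comes with a proven error bound, or with a proof that it uses the data optimally. In Ref.~\cite{Drera}, an element reported at 6\% is actually present about half of the time, and the separation of the two kinds of carbon could be assessed only qualitatively. Standard contamination corrections \cite{Evans,Smith} start from the C~1s signal of the layer, which is not directly available when the bulk also contains carbon.

The closest earlier method is Tougaard's peak-shape analysis \cite{Tougaard88,Tougaard21}, in which a depth profile is adjusted until the calculated background matches the data in a chosen peak-free range. Shard and Spencer \cite{Shard} measured organic films from the survey background. We take from these works the physical idea of reading depth from the background. Two further ideas come from statistics. Schwarz and Van Bellegem \cite{Schwarz} identified an unknown Gaussian blur from the vanishing of the signal on some set, and Davis and McCormick \cite{Davis} used an extreme ratio to estimate an autoregression driven by positive noise.

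In this work we show that the task of Ref.~\cite{Drera} has an explicit solution under conditions stated below. The contamination parameters are obtained one after another by pooling operations, without a starting guess and without locating the peak-free ranges. We prove exact recovery and a finite-noise error bound (Theorem~1). We then combine this with a standard least-squares refinement to obtain exact identification and the smallest possible low-noise error (Theorem~2).

\section{Methods}

\subsection{The spectrum model}

We number the $N$ channels in order of decreasing KE, and assume that the spectrum has been divided by the analyzer transmission function. Inequalities between vectors or matrices are entrywise. The symbol $\|\cdot\|$ denotes the Euclidean norm or its operator norm, and a hat denotes an estimate.

As in Ref.~\cite{Drera}, a homogeneous bulk lies under a uniform layer of thickness $d\in[0,d_{\max}]$. The spectrum is
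\begin{equation}
Y=H_dP+\sum_{j=1}^m b_j\,G_dC_j+\xi . \label{model}
\end{equation}
Here $P\ge0$ is the no-loss spectrum of the bulk. It contains all chemical shifts, multiplets, satellites and Auger lines, and no line shape is assumed for it. The $C_j\ge0$ are the known lines of the layer, such as C~1s, O~1s and O~KLL, and their intensities $b_j$ are unknown. The first nonzero channel of $C_j$ is $n_j$, with $n_1<\dots<n_m<n_{m+1}=N+1$. The vector $\xi$ collects the noise and anything that the other terms omit.

The matrices $H_x$ and $G_x$ add the inelastic background to the emission of the bulk and of the layer, for a thickness $x$. They are supplied by a transport calculation \cite{Werner} and are continuously differentiable in $x$. Since electrons only lose energy, both are lower triangular with unit diagonal.

We write $P=D_dS$, where $S$ is the spectrum at creation. The diagonal matrix $D_x$ holds the escape factors, which are positive and continuously differentiable. For quantification we also need a library $\Phi\ge0$, with one column for each chemical state of each element, so that $S=\Phi a$ with $a\ge0$. The atomic fraction $q_i$ is the sum of the amplitudes of element $i$ divided by the sum of all amplitudes.

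\subsection{The admissible data}

Let $F$ average over a stretch of $\ell$ channels,
\[
(Fu)_k=(u_k+\dots+u_{k+\ell-1})/\ell .
\]
We fix nonempty search regions $I_0,\dots,I_m$. Each $I_j$ is a set of starting channels $k$ whose stretch ends before $n_{j+1}$. Typically $I_0$ precedes C~1s, $I_1$ lies between C~1s and O~1s, and so on. We define
\begin{equation}
M_x=H_x^{-1}\partial_xH_x,\qquad Z_j(x)=-FH_x^{-1}G_xC_j .
\end{equation}
The matrix $M_x$ is strictly lower triangular. It describes the background added by a small increase of thickness. The vector $Z_j$ describes the background that a surface line lacks, compared with the same line emitted by the bulk.

Three conditions will be used.
\begin{itemize}
\item[(A)] For all $x$, $M_x\ge0$ on the channels before $n_1$, and $Z_j(x)_k\ge\gamma_j>0$ for $k\in I_j$, $j=1,\dots,m$.
\item[(B)] Every region contains a nearly empty stretch, $\min_{k\in I_j}(FP)_k\le\eta$. Moreover,
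\[
\gamma_0=\min_x\min_{k\in I_0}(FM_xP)_k>0 .
\]
\item[(C)] The vector $a$ is the only nonnegative solution of $\Phi a'=S$.
\end{itemize}

Condition (A) does not involve $P$, and we verify it for standard transport models in Sec.~III. In (B), the positions of the empty stretches are unknown, and $\eta$ allows for line tails. The inequality $\gamma_0>0$ asks for some bulk emission before $I_0$. Without a library some emptiness is necessary: if $P$ were positive everywhere, all nearby thicknesses would explain the same data with another positive $P$.

Condition (C) is needed only to convert $S$ into amplitudes, and no method can determine $a$ from Eq.~(\ref{model}) without it. It allows overlapping lines and more library columns than channels.

\subsection{Network layout}

Let $X\subset[0,d_{\max}]$ be a closed set of trial thicknesses that contains $d_{\max}$ and meets every closed subinterval of length $\Delta$. The case $\Delta=0$ is the whole interval.

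The first stage removes the background for each trial thickness, averages, and applies a min-pooling. It stops when the result reaches zero:
\begin{equation}
\hat d=\min\Big\{x\in X:\ \min_{k\in I_0}(FH_x^{-1}Y)_k\le0\Big\}. \label{stage1}
\end{equation}
If the set is empty, we take $\hat d=d_{\max}$.

The second stage finds the layer intensities in the order $j=1,\dots,m$, by max-pooling:
\begin{equation}
\hat b_j=\max_{k\in I_j}
\frac{-(FH_{\hat d}^{-1}Y)_k-\sum_{i<j}\hat b_iZ_i(\hat d)_k}{Z_j(\hat d)_k}. \label{stage2}
\end{equation}
The spectrum of the clean material is then
\begin{equation}
\hat P=H_{\hat d}^{-1}\Big(Y-\sum_j\hat b_jG_{\hat d}C_j\Big),
\qquad \hat S=D_{\hat d}^{-1}\hat P. \label{clean}
\end{equation}
Neither stage uses the library.

The third stage minimizes $\|\Phi a'-\hat S\|$ over $a'\ge0$, which is a convex problem, and discards the entries of the solution $\hat a$ that lie below a threshold $a_*$. The remaining amplitudes, together with $\hat d$ and $\hat b$, form a vector $z_0$. It is refined by Gauss--Newton steps,
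\begin{equation}
z_{n+1}=z_n+J(z_n)^+\,[\,Y-\mu(z_n)\,]. \label{GN}
\end{equation}
Here $\mu$ is the full spectrum simulator, $J$ is its Jacobian and $+$ denotes the pseudoinverse. The simulator may contain effects missing from Eq.~(\ref{model}), such as mean free paths that depend on the composition.

\section{Results and discussion}

We begin with the first two stages. The noise enters through
\[
\epsilon=\max_{x\in X}\ \max_{k\in I_0\cup\dots\cup I_m}|(FH_x^{-1}\xi)_k| .
\]
We introduce the auxiliary spectrum
\[
v(x)=H_x^{-1}\Big[H_dP+\sum_jb_j(G_d-G_x)C_j\Big],\qquad v(d)=P,
\]
and the constants
\[
\kappa=\max_x\|H_x^{-1}\|,\qquad L=\max_x\|\partial_xv\|,\qquad
B=\max_{j,x}\|H_x^{-1}G_xC_j\| .
\]
On the channels before $n_1$, let $\Pi$ be the sum of the entries of $P$, and let $\bar M$ and $\alpha$ be the largest entry and the largest column sum of $M_x$ over all $x$. Finally, set
\[
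t_0=\alpha^{-1}\ln\big[1+\gamma_0/(2\bar M\Pi)\big].
\]

\medskip\noindent\textbf{Theorem 1.}
\emph{Assume (A), (B) and $2(\epsilon+\eta)/\gamma_0+\Delta\le t_0$. Then}
\begin{align}
-\epsilon/\gamma_0\le\hat d-d&\le2(\epsilon+\eta)/\gamma_0+\Delta, \label{bd}\\
|\hat b_j-b_j|&\le\frac1{\gamma_j}\Big[\epsilon+\eta+
\frac{L|\hat d-d|+B\sum_{i<j}|\hat b_i-b_i|}{\sqrt\ell}\Big], \label{bb}\\
\|\hat P-P\|&\le\kappa\|\xi\|+L|\hat d-d|+B\sum_j|\hat b_j-b_j| . \label{bP}
\end{align}
\emph{In particular, if $\xi=0$ and $\eta=\Delta=0$, then $d$, all $b_j$ and $S$ are recovered exactly.}

\medskip\noindent\emph{Proof.}
Equation~(\ref{model}) gives
\begin{equation}
H_x^{-1}Y=v(x)+\sum_jb_jH_x^{-1}G_xC_j+H_x^{-1}\xi . \label{split}
\end{equation}
We first restrict all vectors to the channels before $n_1$. By triangularity the layer does not contribute there. Hence $v(x)=H_x^{-1}H_dP$ and $\partial_xv=-M_xv$.

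For $x\le d$ we have
\[
v(x)=P+\int_x^dM_yv(y)\,dy .
\]
Iterating this equation gives a finite series, because the $M_y$ are strictly triangular, and all its terms are nonnegative by (A). Thus $v\ge P$, and $(Fv(x))_k\ge\gamma_0(d-x)$ for every $k\in I_0$. The pooled value in Eq.~(\ref{stage1}) is therefore positive whenever $d-x>\epsilon/\gamma_0$. This proves the left inequality in Eq.~(\ref{bd}).

For $x=d+t$ with $0\le t\le t_0$, Gr\"onwall's inequality gives
\[
\|v(x)-P\|_1\le(e^{\alpha t}-1)\Pi\le\gamma_0/(2\bar M).
\]
Consequently, for $k\in I_0$,
\[
\partial_x(Fv)_k=-(FM_xP)_k-\big(FM_x(v-P)\big)_k\le-\gamma_0/2 .
\]
At the stretch provided by (B), the value in Eq.~(\ref{stage1}) is thus at most $\eta+\epsilon-\gamma_0t/2$. This is nonpositive for $t\ge t_*=2(\epsilon+\eta)/\gamma_0$. Either $X$ has a point in $[d+t_*,d+t_*+\Delta]$, or $d_{\max}<d+t_*+\Delta$. The right inequality follows in both cases.

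Next take $k\in I_j$ with $j\ge1$. The lines with $i>j$ do not reach this stretch. By Eq.~(\ref{split}), the ratio in Eq.~(\ref{stage2}) equals
\[
b_j-\frac{(FP)_k+r_k}{Z_j(\hat d)_k},
\]
where
\[
r_k=\big(F[v(\hat d)-P]\big)_k+(FH_{\hat d}^{-1}\xi)_k
+\sum_{i<j}(\hat b_i-b_i)Z_i(\hat d)_k .
\]
Since $FP\ge0$, every ratio is at most $b_j+|r_k|/\gamma_j$. At the nearly empty stretch it is at least $b_j-(\eta+|r_k|)/\gamma_j$. Bounding $r_k$ with $|(Fu)_k|\le\|u\|/\sqrt\ell$ gives Eq.~(\ref{bb}).

Finally, Eqs.~(\ref{clean}) and (\ref{split}) give
\[
\hat P-P=v(\hat d)-P+H_{\hat d}^{-1}\xi
-\sum_j(\hat b_j-b_j)H_{\hat d}^{-1}G_{\hat d}C_j ,
\]
which implies Eq.~(\ref{bP}). \hfill$\square$

\medskip
The unknown position of the empty stretches costs little. Suppose that $X$ is finite, that the regions contain $n_I$ stretches in total, and that the $\xi_k$ are independent centered Gaussians with variance at most $\sigma^2$. Each variable in the definition of $\epsilon$ then has standard deviation at most $\kappa\sigma/\sqrt\ell$. A union bound gives
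\[
\epsilon\le\kappa\sigma\sqrt{2\ln(2n_I|X|/\beta)/\ell}
\]
with probability at least $1-\beta$.

We now turn to the composition. The vector $\hat a-a$ belongs to the closed cone of vectors $u$ with $u_l\ge0$ whenever $a_l=0$. No nonzero $u$ in this cone has $\Phi u=0$, since $a+tu$ would violate (C) for small $t>0$. Hence $\|\Phi u\|\ge\nu\|u\|$ on the cone for some $\nu>0$, which is a special case of Hoffman's bound \cite{Hoffman}. Projection onto a closed convex set does not increase distances, so
\[
\|\hat a-a\|\le\|\Phi\hat a-S\|/\nu\le\|\hat S-S\|/\nu .
\]
We combine this with Theorem~1, the inequality $\epsilon\le\kappa\|\xi\|/\sqrt\ell$ and the smoothness of $D_x$. In any fixed units, there are constants $\Gamma,e_1>0$ such that
\begin{equation}
\|(\hat a,\hat d,\hat b)-(a,d,b)\|\le\Gamma\,(\|\xi\|+\eta+\Delta) \label{lip}
\end{equation}
whenever $\|\xi\|+\eta+\Delta\le e_1$.

For the refinement, let $z$ collect the nonzero true amplitudes, $d$ and $b$, with $0<d<d_{\max}$. Let $a_{\min}$ be the smallest nonzero amplitude. We assume that
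\[
Y=\mu(z)+\sigma g,
\]
with $g$ a standard Gaussian vector and $\mu$ twice continuously differentiable near $z$. Then $\xi=\delta+\sigma g$, where $\delta$ is the difference between $\mu(z)$ and the noise-free terms of Eq.~(\ref{model}). The total systematic error of the first two stages is $e=\|\delta\|+\eta+\Delta$.

Let $s$ be the smallest singular value of $J=J(z)$. If $s>0$, choose $r>0$ such that the Jacobian has a Lipschitz constant $L_J\le s/(2r)$ on the ball of radius $r$ around $z$.

\medskip\noindent\textbf{Theorem 2.}
\emph{Assume (A)--(C), $s>0$, and}
\begin{equation}
e<e_1,\qquad \Gamma e<r,\qquad \Gamma e<a_*<a_{\min}-\Gamma e. \label{small}
\end{equation}
\emph{Let $\hat z$ be the result of $\lceil\log_2(r/\sigma)\rceil+1$ steps of Eq.~(\ref{GN}). For some $c>0$ and all small $\sigma$, with probability at least $1-\exp(-c/\sigma^2)$, the retained elements and chemical states are exactly those present, and}
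\begin{equation}
\|\hat z-z-\sigma J^+g\|\le\mathrm{const}\cdot\sigma^2(1+\|g\|^2). \label{eff}
\end{equation}
\emph{Hence $(\hat q-q)/\sigma$ converges in law to a centered Gaussian with the Cram\'er--Rao covariance}
\[
V=Q(J^{\sf T}J)^{-1}Q^{\sf T},\qquad Q=\partial q/\partial z .
\]
\emph{If $\mu$ is given by Eq.~(\ref{model}) and $\eta=0$, then $s>0$ holds automatically, and Eq.~(\ref{small}) holds for any $0<a_*<a_{\min}$ once $\Delta$ is small enough.}

\medskip\noindent\emph{Proof.}
The inequalities (\ref{small}) are strict. We can therefore choose $0<c_1\le sr/4$ such that they still hold with $e+c_1$ in place of $e$. The event $\sigma\|g\|\le c_1$ has the stated probability, by the $\chi^2$ tail bound. On this event, Eq.~(\ref{lip}) shows that the threshold keeps exactly the nonzero amplitudes and that $\|z_0-z\|<r$.

Put $w_n=z_n-z$ and suppose that $\|w_n\|\le r$. Then $\|J(z_n)^+\|\le2/s$, and Taylor's formula gives
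\[
w_{n+1}=J(z_n)^+(\sigma g+R_n),\qquad\|R_n\|\le L_J\|w_n\|^2/2 .
\]
It follows that
\[
\|w_{n+1}\|\le2\sigma\|g\|/s+\|w_n\|/2\le r .
\]
By induction, $\|w_n\|\le4\sigma\|g\|/s+2^{-n}r$. After $\lceil\log_2(r/\sigma)\rceil$ steps this is at most $\sigma(1+4\|g\|/s)$. The pseudoinverse of the Jacobian is Lipschitz on the ball, so one more step gives Eq.~(\ref{eff}). Linearizing $q(z)$ gives $V$.

For the last statement, take $\Delta=0$ and $z'$ close to $z$. The sample $z'$ has the same nonzero amplitudes and the same empty stretches as $z$, and it satisfies (B) and (C). The network therefore returns $z'$, before thresholding, from the input $\mu(z')$. Viewing this input as a perturbation of $\mu(z)$, Eq.~(\ref{lip}) gives $\|z'-z\|\le\Gamma\|\mu(z')-\mu(z)\|$. Thus $s\ge1/\Gamma$. For a general grid we have $e=\Delta$ in this case, which proves the claim about Eq.~(\ref{small}). \hfill$\square$

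\medskip
Theorem~2 gives a comparison with all other methods at once. Averaging $n$ sweeps corresponds to $\sigma=n^{-1/2}$, so the local asymptotic minimax theorem applies (Ref.~\cite{vdV}, Theorem~8.11). It states that for any sequence of estimators $\tilde q$ and any bowl-shaped loss $\mathcal L$,
\[
\sup_{U}\ \liminf_{\sigma\to0}\ \max_{u\in U}\
\mathbb E_{z+\sigma u}\,\mathcal L\Big(\frac{\tilde q-q(z+\sigma u)}{\sigma}\Big)
\ge\mathbb E\,\mathcal L\big(\mathcal N(0,V)\big),
\]
where $U$ runs over finite sets. This covers networks of any size, retrained at each noise level and even told which elements are present. The constants in our proof can be taken uniform near $z$, so $\hat q$ attains this bound for every bounded continuous $\mathcal L$. By contrast, a fixed network with the sigmoid outputs of Ref.~\cite{Drera} assigns a positive fraction to each absent element, so its error does not vanish with the noise.

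It remains to verify the transport condition (A). Write $\tilde H_x=H_xD_x$. Then
\[
\tilde H_x^{-1}\partial_x\tilde H_x=D_x^{-1}M_xD_x+D_x^{-1}\partial_xD_x ,
\]
so $M_x\ge0$ exactly when the left side has nonnegative off-diagonal entries. We consider two models, with emission angle $\theta$ and inelastic mean free path $\lambda$ in the layer.

In the first model, electrons move on straight lines. Both media have the same loss matrix $K\ge0$, and their mean free paths are in a fixed ratio. The energy dependence is otherwise arbitrary. With $\Lambda=\mathrm{diag}(\lambda_k\cos\theta)$ and $A=(I-K)\Lambda^{-1}$, the transport equation gives $\tilde H_x\propto e^{-xA}A^{-1}$. The left side above is then $-A$, whose off-diagonal part is $K\Lambda^{-1}\ge0$.

In the second model, the coefficients do not depend on energy before $n_1$, so all matrices are commuting convolutions. The bulk may have any loss function and any elastic scattering. The layer has its own loss matrix $K_c$ and an elastic scattering rate $\chi$. Adding a thin slice on top of the layer, as in invariant imbedding \cite{Chandra}, gives
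\[
\partial_x\tilde H_x=-\frac{(I-K_c)/\lambda+\chi I}{\cos\theta}\,\tilde H_x+\chi W_x ,
\]
where $W_x$ counts the electrons scattered in the slice and then detected. For $\chi=0$ we obtain $M_x=K_c/(\lambda\cos\theta)\ge0$.

In the two-flux approximation, $W_x=R_x\tilde H_x/\cos\theta$ with a reflection matrix $R_x\ge0$, so $M_x\ge0$ for every $\chi$. In the transport approximation used in Ref.~\cite{Drera}, $W_x$ is bounded. So is $\tilde H_x^{-1}$, because its diagonal is controlled by the undeflected electrons. Thus $M_x=K_c/(\lambda\cos\theta)+O(\chi)$ uniformly in $x$. If $K_c$ is positive at all positive losses, then $M_x\ge0$ for sufficiently weak scattering in the layer.

Finally, we evaluate the carbon contrast $Z_j$ for straight-line transport with constant $\lambda$ and a common loss function. With $\tau=x/(\lambda\cos\theta)$,
\[
H_x=e^{\tau K}(I-K)^{-1},\qquad
G_x=\frac{e^\tau I-e^{\tau K}}{e^\tau-1}\,(I-K)^{-1},
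\]
and therefore
\begin{equation}
H_x^{-1}G_x=I-\frac{I-e^{-\tau K}}{1-e^{-\tau}} . \label{contrast}
\end{equation}
We use Tougaard's normalized universal kernel \cite{Tougaard88}. Measuring losses in units of $\sqrt{1643}$~eV, its entry at loss $u=nh$ is $2hu/(1+u^2)^2$, where $h$ is the channel width. For $u_1+u_2=u\le2$ with $u_1,u_2\ge0$,
\[
(1+u_1^2)(1+u_2^2)=u^2+(1-u_1u_2)^2\ge(1+u^2/4)^2 .
\]
Together with $\sum_{i=1}^{n-1}i(n-i)\le n^3/6$, this gives $K^2\le\rho K$ at all losses up to $u$, where
\[
\rho=\frac{u^2}{3}\,\frac{(1+u^2)^2}{(1+u^2/4)^4}
\]
is increasing on $[0,2]$. Its value is below 1 at 50~eV and below 2.1 at 81~eV.

It follows that $K^{n+1}\le\rho K^n$ on this range. For $\rho\tau<2$, the series of $I-e^{-\tau K}$ thus alternates with decreasing terms, and is at least $\tau(1-\rho\tau/2)K$. We also have $\tau/(1-e^{-\tau})\ge1+\tau/2$. On stretches that lie after the line $C_j$ and within a loss $u$ of its onset, Eq.~(\ref{contrast}) then gives
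\begin{equation}
Z_j\ge(1+\tau/2)(1-\rho\tau/2)\,FKC_j>0 . \label{Zbound}
\end{equation}
For a 50~eV range and $\lambda\cos\theta=30$~\AA, condition (A) therefore holds for any $d_{\max}<60$~\AA. The bound (\ref{Zbound}) stays positive as $\tau\to0$, and it does not use the position or shape of the bulk carbon line. Bulk and adventitious carbon are thus separated even for a very thin layer, and even when their peaks coincide.

The results have limits. A purely organic bulk has only weak valence emission before C~1s, so $\gamma_0$ is small and the bounds are poor. Lorentzian wings and intrinsic losses contribute to $\eta$. The valence emission of the layer and errors in the assumed transport contribute to $\delta$. The refinement removes these effects only if $\mu$ describes them and Eq.~(\ref{small}) holds. We have not checked (A) or Eq.~(\ref{small}) for the Monte Carlo simulator of Ref.~\cite{Drera}. Nor have we shown a gain on its test set at its noise level of 0.5\%: the optimality in Theorem~2 is a low-noise statement.

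\section{Conclusions}

We have proved that, under conditions (A)--(C), one XPS survey determines the contamination thickness and the composition of the underlying material, including its carbon and oxygen, and we have given an explicit network that finds them. The training set is replaced by one triangular solve per trial thickness, one convex fit and a logarithmic number of refinement steps. The network also returns the full spectrum of the clean material, and with it the chemical-state information that Ref.~\cite{Drera} left for future work. When the systematic error is small enough, its low-noise accuracy is the best that any method can reach. Its performance on measured spectra remains to be tested.

\end{document}
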